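# Convex real-space approach to electric polarization and dielectric constants in finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Variational methods for an insulating crystal in a uniform electric field become unstable when the localization radius or the $k$-point mesh is converged. We construct an energy functional that remains stable. It is strictly convex below an explicit field that is independent of the cutoff radius, and its minimum converges exponentially as the cutoff is removed. The limiting state reproduces the dielectric constants of all orders and is the state reached by slow switching. It is stationary up to $e^{-s/F}$, where $s$ can be brought arbitrarily close to the Zener tunneling action. A matching lower bound shows that this exponent cannot be improved in general. The results are proved for tight-binding insulators with any number of bands, in any dimension.

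---

A crystal in a uniform electric field $F$ has no ground state, yet its polarization is routinely calculated by minimizing an energy. Nunes and Vanderbilt (NV) [1] made this possible by expressing the polarization through Wannier centers [2] and confining each Wannier function to a radius $R_c$. They also identified the price. As $R_c\to\infty$, false minima multiply and the curve of energy against polarization becomes flat. The calculation therefore cannot be converged at any fixed nonzero field.

The NV scheme has since been implemented from first principles [3]. It has largely been replaced by a functional built on the discretized Berry phase [4,5], whose minimum exists only below a critical field that vanishes as the $k$ mesh is refined. Stengel and Spaldin [6] improved the mesh convergence from algebraic to exponential by centering a sawtooth potential on each Wannier function, in a scheme that is not exactly variational. Souza, Íñiguez, and Vanderbilt [7] went beyond the critical field by replacing minimization with time evolution. The mesh-dependent critical field is still a recognized limitation of current practice [8]. On the formal side, adiabatic theory supplies almost invariant subspaces with exponentially small errors [9], and precise exponents for transition amplitudes [10,11], but these constructions provide no minimum principle.

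Here we show that a minimum principle survives the limit $R_c\to\infty$ with continuous $k$. In suitable variables, the unbounded part of the energy is exactly quadratic: it is the potential energy of an electron-hole pair. We modify this term only for pairs separated by nearly the tunneling distance or more. The resulting functional is convex, and we bound its error at finite field by the Zener amplitude, up to an arbitrarily small loss in the exponent. Localized Wannier functions need not exist, so Chern insulators are included.

We first rewrite the NV energy without approximation. We set $e=\hbar=1$ and $H=H_0+Fx$. The Hamiltonian $H_0$ is periodic, insulating, and of finite range in an orthonormal basis. There are finitely many orbitals per cell, with definite positions $\mathbf r_i$. Let $p$ and $q=1-p$ project onto the filled and empty bands. Let $g$ be the minimum direct gap and $w$ the width of the whole spectrum.

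Matrices other than $x$ and $H$ are lattice periodic unless stated otherwise, and tr is the trace per cell. We write $\langle A,A'\rangle=\mathrm{Re}\,\mathrm{tr}A^\dagger A'$, with associated norm $\|A\|_2$, and $\|A\|$ for the operator norm. Define

$$
\mathcal HA=[H_0,A],\qquad \delta A=[x,A],\qquad Y=qxp,\qquad \ell=\|Y\|. \tag{1}
$$

The map $\delta$ multiplies $A_{ij}$ by $x_i-x_j$ and acts on Bloch matrices as $i\partial/\partial k_x$. It obeys the product rule, $\mathrm{tr}\,\delta A=0$, and $\delta p=Y-Y^\dagger$.

We describe a trial state by an electron-hole amplitude $B$ in the convex set $\mathcal B=\{B=qBp,\ \|B\|\le\frac12\}$:

$$
M=(p-B^\dagger B)^{1/2},\qquad W=M+B,\qquad \rho=WW^\dagger. \tag{2}
$$

These are the Holstein-Primakoff variables familiar from time-dependent Hartree-Fock theory [12]. Since $W^\dagger W=p$, the density matrix $\rho$ is exactly idempotent. Every periodic projector with $\|\rho-p\|\le\frac12$ has this form, with $B=q\rho p\,(p\rho p)^{-1/2}$.

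When Wannier functions exist, $W$ carries those of $p$ into those of $\rho$ and shifts the sum of their centers by $X=\mathrm{tr}\,W^\dagger\delta W$. We use this formula in all cases; it is related to the current below. The induced polarization along the field is $-X/\Omega$, where $\Omega$ is the cell volume. Using $\mathrm{tr}\,M\delta M=0$, $q(\delta M)p=YM$, and $p(\delta B)p=Y^\dagger B$, we find

$$
E_0[B]\equiv\mathrm{tr}\,H_0(\rho-p)=\langle B,\mathcal HB\rangle,\qquad
X[B]=\langle B,\delta B\rangle+2\langle Y,BM\rangle . \tag{3}
$$

Thus $d(E_0+FX)=2\langle dB,\Gamma(B)\rangle$, with

$$
\Gamma(B)=\mathcal HB+F\,q(\delta B)p+F\mathcal N(B), \tag{4}
$$

where $\mathcal N=q\mathcal Np$ is defined by $d\langle Y,BM\rangle=\langle dB,\mathcal N(B)\rangle$.

The gradient $\Gamma$ also governs the dynamics. Write $dW=J\,dB+Wa$, where $J\,dB=(1-\rho)\,dW=d\rho\,W$ and $a=W^\dagger dW$ is anti-Hermitian. The matrix $a$ drops out of $dX=2\langle dW,\delta W\rangle$ and $dE_0=2\langle dW,H_0W\rangle$, because $W^\dagger(\delta W)p$ and $W^\dagger H_0W$ are Hermitian. This leaves

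$$
dX=2\langle J\,dB,(\delta\rho)W\rangle,\qquad dE_0=2\langle J\,dB,[H_0,\rho]W\rangle . \tag{5}
$$

Moreover, $\mathrm{Im}\,\mathrm{tr}\,dW^\dagger\dot W$ equals both $\mathrm{Im}\,\mathrm{tr}\,dB^\dagger\dot B$ and $\mathrm{Im}\,\mathrm{tr}\,(J\,dB)^\dagger J\dot B$. With $J^T$ the transpose of the real-linear map $J$, it follows that

$$
i\dot B-\Gamma(B)=J^T\{(i\dot\rho-[H,\rho])W\}.
$$

The map $J$ acts at each $\mathbf k$ separately. Its inverse is bounded on $\mathcal B$, since $B$ is a smooth function of $\rho$. Also, $i\dot\rho-[H,\rho]$ is anti-Hermitian and has no diagonal blocks with respect to $\rho$, so multiplying it by $W$ preserves its norm. Hence

$$
\|i\dot\rho-[H,\rho]\|\le C\,\|i\dot B-\Gamma(B)\| . \tag{6}
$$

Throughout, $C$ denotes a constant that may change from line to line.

Equation (3) locates the instability. Multiplying $B$ by a lattice translation $\mathbf R$ leaves $\|B\|$ and $E_0$ unchanged, but adds $R_x\|B\|_2^2$ to $\langle B,\delta B\rangle$. The energy is therefore unbounded below even for arbitrarily small $\|B\|$, and this one term is responsible.

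We next introduce the new functional. Let $\phi$ be the triangle wave of period $4L$ with $\phi(u)=u$ for $|u|\le L$ and $\phi(2L-u)=\phi(u)$. Set $(DB)_{ij}=\phi(x_i-x_j)B_{ij}$ and

$$
E_L[B]=E_0[B]+FX_L[B],\qquad X_L[B]=\langle B,DB\rangle+2\langle Y,BM\rangle . \tag{7}
$$

Its gradient $\Gamma_L$ is Eq. (4) with $D$ in place of $\delta$. Changing a potential in the region of escape is a standard device for shape resonances [13]. Here it is applied to the relative coordinate of the pair. Unlike the sawtooth of Ref. [6], it involves no choice of orbitals or centers.

The length $L$ puts no restriction on the trial state. If a cutoff is wanted, it is imposed separately, by taking $B=qAp$ with $A_{ij}=0$ for $|\mathbf r_i-\mathbf r_j|>R_c$.

To state the accuracy, we order the eigenvalues $\epsilon_n$ of $H_0(\mathbf k)$ at complex $\mathbf k$ by their real parts. For $n_b$ filled bands, define

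$$
g(\lambda)=\min_{\mathbf k\ \mathrm{real},\ |\lambda'|\le\lambda}\mathrm{Re}\,(\epsilon_{n_b+1}-\epsilon_{n_b})(\mathbf k+i\lambda'\hat{\mathbf x}),\qquad S=\int_0^\infty g(\lambda)\,d\lambda . \tag{8}
$$

The function $g(\lambda)$ is continuous and nonincreasing, with $g(0)=g$. In the usual two-band models, $e^{-2S/|F|}$ is the exponential factor of the Zener tunneling probability [14].

The functional (7) has the following properties.

**(i)** Suppose that

$$
|F|\,(L+3\ell)<g . \tag{9}
$$

Then $E_L$ is strictly convex on $\mathcal B$. It has a unique minimum $B_F$, with $\|B_F\|<\frac12$, and steepest descent converges to it geometrically from any point of $\mathcal B$.

**(ii)** Under the same condition, the minimum is unique for every $R_c$. Its energy, state, and polarization converge exponentially to those of $B_F$ as $R_c\to\infty$, the energy from above.

**(iii)** Fix $0<\theta<1$ and $0<s<\theta S$. Let $f$ be the largest field to be treated, and choose $L=\theta g/f$. For sufficiently small $f$ and all $|F|\le f$, the minimizing state $\rho_F$ obeys

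$$
\|[H,\rho_F]\|\le Ce^{-s/f},\qquad |X[B_F]-X_L[B_F]|\le Ce^{-2s/f}. \tag{10}
$$

For every $n$, $X_L[B_F]$ agrees with the perturbation series through order $F^n$, with error $O(f^{n+1})$. If the field is raised smoothly from $0$ to $f$ in a time $T\ge1$, the exact evolution $\rho(t)$ of the ground state satisfies, for every $n$,

$$
\|\rho(T)-\rho_f\|+\Big|\int_0^T\mathrm{tr}\,v\rho(t)\,dt-X_L[B_f]\Big|\le C_n\big(T^{-n}+T^2e^{-s/f}\big), \tag{11}
$$

where $v=i[H_0,x]$. The constants do not depend on $f$, $F$, or $T$.

**(iv)** For a dimerized chain, there are $c_0>0$ and a sequence of fields $F\to0^+$ at which every periodic projector with $\|\rho-p\|\le\frac12$ obeys

$$
\|[H,\rho]\|\ge c_0F\,e^{-S/F}. \tag{12}
$$

Hence no method that produces such states can achieve the first bound of Eq. (10) in general with $s>S$.

We begin with (i), which rests on one estimate for each term of $\Gamma_L$. First, at a given $\mathbf k$, let the empty levels span $[c_1,c_2]$ and the filled levels span $[v_1,v_2]$. Then

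$$
(w-\mathcal H)B=(w-c_2+v_1)B+(c_2-H_0)B+B(H_0-v_1).
$$

The three terms have norms at most $\|B\|$ times $w-c_2+v_1$, $c_2-c_1$, and $v_2-v_1$. Therefore

$$
\|(w-\mathcal H)B\|\le(w-g)\|B\|. \tag{13}
$$

In particular $\|\mathcal HB\|\ge g\|B\|$. Applied to $\mathcal HY=q[H_0,x]p$, this gives $\ell\le\|v\|/g$.

Second, the triangle wave has the Fourier series

$$
\phi(u)=\frac{8L}{\pi^2}\sum_{n\ge0}\frac{(-1)^n}{(2n+1)^2}\sin\frac{(2n+1)\pi u}{2L},
$$

whose coefficients have absolute sum $L$. Multiplying $B_{ij}$ by $e^{ik(x_i-x_j)}$ is a unitary conjugation. Hence, in both norms,

$$
\|DB\|\le L\|B\|. \tag{14}
$$

This is the device used by Boas to prove Bernstein's inequality [15].

Third, $BM=B-\sum_{n\ge1}a_nB(B^\dagger B)^n$, where $a_n>0$ and

$$
m(b)\equiv\sum_{n\ge1}a_nb^{2n+1}=b\big(1-\sqrt{1-b^2}\big).
$$

The $n$th term contributes $2n+1$ products to $\mathcal N$. Each has one factor $Y$ or $Y^\dagger$ and $2n$ factors $B$ or $B^\dagger$. Since $1+m'(\frac12)=2-1/\sqrt3<\frac32$ and $m''(\frac12)=10/(3\sqrt3)<2$, we have on $\mathcal B$

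$$
\|\mathcal N(B)\|\le\tfrac32\ell,\qquad \|\mathcal N(B)-\mathcal N(B')\|\le2\ell\,\|B-B'\|. \tag{15}
$$

The second inequality holds in both norms.

Put $\mu=g-|F|(L+2\ell)$, which is positive by Eq. (9). The eigenvalues of $\mathcal H$ on pair amplitudes lie in $[g,w]$. Together with Eqs. (14) and (15), this gives

$$
\mu\|B-B'\|_2^2\le\langle B-B',\Gamma_L(B)-\Gamma_L(B')\rangle\le2w\|B-B'\|_2^2, \tag{16}
$$

which proves strict convexity. By Eqs. (13)–(15), the steepest-descent step $\mathcal TB=B-\Gamma_L(B)/w$ satisfies

$$
\|\mathcal TB\|\le\frac12-\frac{g-|F|(L+3\ell)}{2w},\qquad
\|\mathcal TB-\mathcal TB'\|\le\Big(1-\frac\mu w\Big)\|B-B'\|. \tag{17}
$$

It is thus a contraction of $\mathcal B$, and its fixed point $B_F$ solves $\Gamma_L(B_F)=0$. For any $B\in\mathcal B$, Eqs. (16) and (17) yield

$$
\mu\|B-B_F\|_2^2\le E_L[B]-E_L[B_F]\le2w\|B-B_F\|_2^2, \tag{18}
$$

$$
\|B-B_F\|\le\|\Gamma_L(B)\|/\mu . \tag{19}
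$$

This proves (i).

It also removes the flattening found by NV. At fixed $L$, adding the lower bounds (18) for two fields gives

$$
(F-F')\big(X_L[B_{F'}]-X_L[B_F]\big)\ge(\mu+\mu')\|B_F-B_{F'}\|_2^2 .
$$

Equality of $B_F$ and $B_{F'}$ for $F\ne F'$ would force $\mathcal HB_F=0$, hence $B_F=0$ and $Y=0$. Apart from this trivial case, $X_L[B_F]$ is strictly decreasing in $F$, and it is continuous by Eq. (19). Since $B_F$ minimizes $E_0$ at its own value of $X_L$, the energy at fixed polarization is strictly convex over the corresponding interval, with $R_c=\infty$.

For (ii) we use the Combes-Thomas device [16]. Define

$$
\|A\|_\nu=\sup_{|\mathbf a|\le\nu}\|e^{\mathbf a\cdot\mathbf r}Ae^{-\mathbf a\cdot\mathbf r}\|.
$$

This norm is submultiplicative, invariant under the adjoint, and obeys Eq. (14). The conjugation changes $H_0$ and $\delta H_0$ by $O(\nu)$. Writing $p$ as a contour integral of the resolvent shows that it changes $p$, $q$, and $Y$ by $O(\nu)$ as well. Equation (17) therefore holds in this norm with $O(\nu)$ corrections.

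For small $\nu$, the iterates starting from $B=0$ thus remain in the ball $\|B\|_\nu\le\frac12$, so that

$$
|(B_F)_{ij}|\le\tfrac12e^{-\nu|\mathbf r_i-\mathbf r_j|}.
$$

Now drop the elements of $B_F$ beyond $R_c$ and apply the projection $A\to qAp$. This changes $B_F$ by $O(e^{-\nu R_c/2})$ in both $\|\cdot\|$ and $\|\cdot\|_2$, and gives an admissible trial state for large $R_c$. By Eq. (18), the truncated minimum has energy error $O(e^{-\nu R_c})$, and errors $O(e^{-\nu R_c/2})$ in $\|B-B_F\|_2$ and $X_L$. It is unique because the truncated trial set is compact and convex. This proves (ii).

The same estimates give order-$N$ scaling for a cell of $N$ orbitals, once $p$ is known. The rate $\nu$ is independent of $N$ if the spectral gap, bandwidth, hopping range, orbital density, and margin in Eq. (9) are held fixed. Accuracy $\varepsilon$ in $\|B\|$ requires $n=O(\ln\varepsilon^{-1})$ steps and $O(n)$ terms of the series for $\mathcal N$. Let the exponent of the norm decrease evenly from $\nu$ to $\nu/2$ during these steps. In $d$ dimensions, each truncation then causes an error $O(n^de^{-\nu R_c/4n})$. Thus $R_c=O(n^2)$ suffices, and the cost is $N$ times a power of $\ln\varepsilon^{-1}$.

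We now turn to (iii). The task is to show that $B_F$ is as small as the tunneling amplitude wherever $D$ differs from $\delta$. We use a weight of Agmon type [17] in the pair separation. Related estimates for adiabatic transitions were obtained by Martinez [11].

For small $\eta>0$ and any $c\ge0$, let $\kappa(c)$ be the largest $\lambda\le1/\eta$ such that $g(\lambda)\ge\min(c,\theta g)+\eta$. This function is positive, nonincreasing, and constant for $c\ge\theta g$. Computing one area in two ways gives

$$
\lim_{\eta\to0}\int_0^{\theta g}\kappa(c)\,dc=\int_0^\infty\min\{g(\lambda),\theta g\}\,d\lambda\ge\theta S .
$$

We fix $\eta$ so that the integral of $\kappa$ exceeds $s$. Let $\sigma=(i,j)$ label pairs of orbitals modulo lattice translations, with $\mathbf r_\sigma=\mathbf r_i-\mathbf r_j$ and $u_\sigma=x_i-x_j$. Define

$$
\omega(u)=\int_0^{|u|}\kappa(fu')\,du',\qquad \|A\|_\omega=\sum_\sigma|A_\sigma|\,e^{\omega(u_\sigma)}. \tag{20}
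$$

Because $\omega$ is concave and increasing in $|u|$, it is subadditive, and the norm is submultiplicative. The norm is also invariant under the adjoint and dominates $\|A\|$. We have $\omega(L)>s/f$, and beyond $L$ the weight grows with the fixed slope $\kappa(\theta g)$. Since $|u-\phi(u)|\le2\max(|u|-L,0)$,

$$
\|(\delta-D)B\|\le Ce^{-s/f}\|B\|_\omega,\qquad |X[B]-X_L[B]|\le Ce^{-2s/f}\|B\|_\omega^2 . \tag{21}
$$

It remains to bound $\|B_F\|_\omega$ uniformly in $f$. For a number $c$ with $|c|\le\theta g$, consider the pair Green's function

$$
G_cA=(\mathcal H+c)^{-1}qAp .
$$

At $\mathbf k+i\lambda\hat{\mathbf x}$ with $|\lambda|\le\kappa(|c|)$, the filled and empty eigenvalues remain separated, so $p$ and $q$ continue analytically. There the eigenvalues of $\mathcal H+c$ on pair amplitudes have real part at least $\eta$. By compactness, $G_c(\mathbf k)$ is analytic and bounded within a further distance $\eta'>0$ of this region, uniformly in $c$. Shifting the contour of the Fourier integral gives

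$$
|G_c(\sigma,\sigma')|\le C\exp\big[-\kappa(|c|)\,|u_\sigma-u_{\sigma'}|-\eta'|\mathbf r_\sigma-\mathbf r_{\sigma'}|\big]. \tag{22}
$$

The same shift gives $\|p\|_\omega,\|Y\|_\omega\le C$, because $\omega(u)\le\kappa(0)|u|$.

We build an approximate inverse by freezing the pair potential at the source point. Define the kernels

$$
\mathcal K(\sigma,\sigma')=G_{F\phi(u_{\sigma'})}(\sigma,\sigma'),\qquad
\mathcal R(\sigma,\sigma')=F\,[\phi(u_\sigma)-\phi(u_{\sigma'})]\,\mathcal K(\sigma,\sigma').
$$

Since $|F\phi(u')|\le\min(f|u'|,\theta g)$, concavity implies

$$
\omega(u)-\omega(u')\le\kappa(f|u'|)\,|u-u'|\le\kappa(|F\phi(u')|)\,|u-u'| .
$$

The first exponential in Eq. (22) thus absorbs the weight, and the second is summable. Also $|\phi(u)-\phi(u')|\le|u-u'|$. As operators in the norm (20), $\mathcal K$ is therefore $O(1)$ and $\mathcal R$ is $O(F)$. By construction, $\mathcal KA$ is a pair amplitude, and

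$$
\Gamma_L(\mathcal KA)=q(A+\mathcal RA)p+F\mathcal N(\mathcal KA).
$$

For a source $\Xi=q\Xi p$, we can then solve $\Gamma_L(B)=\Xi$ by setting $B=\mathcal KA$, where

$$
A=\Xi-\mathcal RA-F\mathcal N(\mathcal KA). \tag{23}
$$

The bounds (15) hold in the norm (20), with $\|Y\|_\omega$ in place of $\ell$. For small $f$ and $\|\Xi\|_\omega$, Eq. (23) is a contraction on a ball of fixed radius. Its solution obeys

$$
\|B\|_\omega\le C\,(|F|+\|\Xi\|_\omega). \tag{24}
$$

For $\Xi=0$ this solution is $B_F$, by (i). Since $\Gamma(B_F)=Fq[(\delta-D)B_F]p$, Eqs. (6), (21), and (24) prove Eq. (10).

The dielectric constants follow quickly. Solving $\Gamma(B)=0$ order by order is equivalent to solving $[H,\rho]=0$, which defines the usual perturbation series [4,9]. It gives $B=\sum_{j\ge1}F^jB_j$, with $B_1=-G_0Y$. Each $B_j$ is analytic in $\mathbf k$, and so decays exponentially. A partial sum through order $n$ therefore has $\Gamma_L=O(f^{n+1})$, because $D-\delta$ acts only beyond $L=\theta g/f$. By Eq. (19), the partial sum differs from $B_F$ by $O(f^{n+1})$. Its value of $X$ then differs from $X_L[B_F]$ by $O(Lf^{n+1})=O(f^n)$. Carrying the expansion one order further gives the stated error.

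For the switching, let $F(t)=f\,\xi(t/T)$, where $\xi$ is a fixed smooth function with $|\xi|\le1$, equal to $0$ for $t\le0$ and to $1$ for $t\ge T$. Denote the amplitude obtained from Eq. (23) by $B(\xi,\Xi)$. Since $\partial_cG_c=-G_c^2$, all $c$ derivatives of $G_c$ obey bounds of the form (22). Together with $|f\phi|\le\theta g$, this shows that all derivatives of $B(\xi,\Xi)$ are bounded in the norm (20), uniformly in $f$.

Equation (11) is trivial for bounded $T$, so we take $T$ large and define

$$
B^{(0)}=B(\xi,0),\qquad B^{(n)}=B\big(\xi,\,i\dot B^{(n-1)}\big).
$$

By induction, $B^{(n)}-B^{(n-1)}=O(T^{-n})$, and each time derivative adds a factor $1/T$. Also $B^{(n)}(0)=0$ and $B^{(n)}(T)=B_f$. Equations (6) and (21) give

$$
\|i\dot\rho^{(n)}-[H,\rho^{(n)}]\|\le C_n\big(T^{-n-1}+e^{-s/f}\big)\equiv r .
$$

The exact evolution is unitary, so $\|\rho(t)-\rho^{(n)}(t)\|\le rt$.

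Next, insert $\dot\rho^{(n)}=-i[H,\rho^{(n)}]+O(r)$ in Eq. (5). The term proportional to $F$ vanishes because $\langle iA,A\rangle=0$. The $H_0$ term equals $i\,\mathrm{tr}\,H_0\delta\rho^{(n)}=\mathrm{tr}\,v\rho^{(n)}$. Hence

$$
\frac{d}{dt}X[B^{(n)}]=\mathrm{tr}\,v\rho^{(n)}+O(r),
$$

which is the relation between current and polarization of Ref. [7], with an error term. Integrating to $T$ leaves an error $O(rT^2)$. Since $n$ is arbitrary, Eq. (11) follows, and (iii) is proved.

Self-consistency can be included, with $F$ the macroscopic field. Let the energy contain a smooth function of the site occupations, and let $H_0$ be the self-consistent zero-field Hamiltonian. The remainder $U(\Delta n)$ is then of second order in $\Delta n_i=(\rho-p)_{ii}$.

First add a fixed periodic site potential $V$. The term $\mathrm{tr}\,V\rho$ contributes to $\Gamma_L$ a power series in $B$ whose size and Lipschitz constant are $O(\|V\|)$ in each norm used above. For small $f$ and $\|V\|$, the convexity and contraction arguments give a unique minimum $B_{F,V}$, with $\|B_{F,V}\|_\omega\le C(|F|+\|V\|)$. In particular $\|DB_{0,V}\|\le C$, so Eq. (19) gives $B_{F,V}=B_{0,V}+O(F)$. The self-consistency condition is therefore the finite system

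$$
0=\Phi(V)\equiv V-\nabla U(\Delta n[B_{F,V}])=\hat\epsilon V+O(V^2)+O(F),
$$

where $\hat\epsilon$ is the zero-field dielectric matrix for periodic potentials. If $\hat\epsilon$ is nonsingular, the map $V\to V-\hat\epsilon^{-1}\Phi(V)$ sends a ball of radius $O(F)$ into itself. Brouwer's theorem gives a solution, and it obeys Eq. (10) with $H+V$ in place of $H$.

If $U$ is convex, as in the Hartree approximation, $\hat\epsilon-1$ is a product of two positive semidefinite matrices, so $\hat\epsilon$ is nonsingular. Moreover, $U$ lies above its tangent plane at the solution. The solution is then the unique global minimum of $E_L+U$ on $\mathcal B$.

We now apply the method to two one-dimensional models. The first is the three-band sliding charge-density wave of NV, with unit hopping, site spacing $\frac13$, and one filled band. Here $\|v\|\le\frac23$, and $g>0.81$ throughout the sliding cycle [1], so $3\ell<2.47$. With $L=11$, Eq. (9) holds for $|F|\le0.06$. This covers all the fixed fields used in Ref. [1], for every $R_c$ up to infinity. Smaller values of $L$ give a stable minimum up to $|F|=0.32$.

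The second model proves (iv). It has two orbitals at each integer $x$, and $H_0(k)$ is off-diagonal with elements $t_1+t_2e^{\mp ik}$, where $t_1>t_2>0$. The bands are $\pm\epsilon(k)$, with $\epsilon^2=t_1^2+t_2^2+2t_1t_2\cos k$. Because $(\mathrm{Re}\,\epsilon)^2\ge\mathrm{Re}\,\epsilon^2$, the minimum in Eq. (8) is attained at $k=\pi$, and

$$
S=2\int_0^{\lambda_0}\big(t_1^2+t_2^2-2t_1t_2\cosh\lambda\big)^{1/2}d\lambda,\qquad \lambda_0=\ln(t_1/t_2).
$$

Let $\mathcal U(k)$ be the propagator from $0$ to $k$ of $\psi'=(i/F)H_0(k)\psi$. It lies in SU(2) for real $k$. We have $[H,\rho]=[H_0,\rho]+iF\rho'$, and hence $iF(\mathcal U^\dagger\rho\,\mathcal U)'=\mathcal U^\dagger[H,\rho]\,\mathcal U$. Integrating over the zone and using periodicity gives

$$
\|[\mathcal U(2\pi),\rho(0)]\|\le(2\pi/F)\,\|[H,\rho]\| . \tag{25}
$$

We estimate $\mathcal U(2\pi)$ with the adiabatic theorem in the complex plane [10,18], in the following form. Let $I(k)=\mathrm{Im}\int_0^k\epsilon$. Consider a compact path along which $\epsilon\ne0$ and $I$ is nonincreasing. The solution that starts as an eigenvector with eigenvalue $\epsilon$ is, suitably normalized,

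$$
\psi(k)=e^{(i/F)\int_0^k\epsilon}\,[\,e(k)+O(F)\,], \tag{26}
$$

where $e(k)$ is a nonzero eigenvector independent of $F$. Indeed, a change of basis diagonalizes the equation up to $O(F)$. The other exponential never grows relative to this one, so Gronwall's inequality applies.

Start at $k=iy_0$, with $y_0>\lambda_0$. The path down to $0$ and then along the real axis to $2\pi$ is admissible, since $\epsilon>0$ on it. The horizontal paths to $\pm\pi+iy_0$ are also admissible, since $\mathrm{Im}\,\epsilon$ and $\mathrm{Re}\,k$ have opposite signs on them. At their end points $\epsilon=\mp i|\epsilon|$. Deforming the integration contour to pass through $\pm\pi$ shows that $I=S/2$ at both.

Thus $\psi(-\pi+iy_0)$ and $\psi(\pi+iy_0)$ each have size of order $e^{-S/2F}$, and their directions approach different eigenvectors of the same matrix. Their determinant is at least a constant times $e^{-S/F}$ in modulus. But $\det[\psi(k),\psi(k+2\pi)]$ is independent of $k$, because $H_0$ is periodic and traceless. Evaluating it at $k=0$, in an orthonormal basis whose first vector is parallel to $\psi(0)$, we obtain

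$$
\mathcal U(2\pi)=\begin{pmatrix}\alpha&-\beta^*\\ \beta&\alpha^*\end{pmatrix},\qquad |\beta|\ge C^{-1}e^{-S/F}.
$$

Equation (26) also gives $\alpha=\exp\big(i\gamma+\frac iF\int_0^{2\pi}\epsilon\big)+O(F)$, with a fixed phase $\gamma$. Since $\alpha$ is continuous in $F$, it is real along a sequence $F\to0^+$. These are the fields at which the two Wannier-Stark ladders are in resonance. At such a field,

$$
[\mathcal U(2\pi),\rho(0)]_{21}=\beta\,(\rho_{11}-\rho_{22}).
$$

The first basis vector is within $O(F)$ of the conduction state. Hence $\|\rho-p\|\le\frac12$ implies $\rho_{11}=1-\rho_{22}\le\frac14+O(F)$. Equation (25) now gives Eq. (12).

The limits of these results should be kept in mind. The length $L$ must stay below the tunneling distance $g/|F|$. In the earlier functionals a comparable restriction falls on $R_c$ or on the mesh, and so prevents convergence. Here it falls only on the pair potential, and its effect is bounded by Eq. (10).

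The stability condition (9) is explicit, but the constants and field threshold in (iii) have not been evaluated. They depend on the crystal, $\theta$, and $s$. Optimality is proved for the dimerized chain; in other crystals the true tunneling exponent may exceed $S$. We have assumed a finite basis and clamped ions, and Eq. (11) concerns independent electrons. For nonconvex exchange-correlation energies we have shown existence and near-stationarity, but not global minimality. No numerical implementation is reported.

In conclusion, the polarized state of an insulator can be obtained as the unique minimum of a convex real-space functional. The calculation can be converged at fixed nonzero field, at a cost linear in system size. It reproduces the dielectric constants of all orders and the charge transported during slow switching. Its remaining error is governed by the Zener exponent, which in general also limits how nearly stationary any periodic polarized state can be.
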